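\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{HypoP}{Hypothesis $P(\lambda)$}
\newtheorem*{HypoB}{Hypothesis $B$}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ii}{\mathrm i}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}
\title{Small gaps between products of two primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $q_1<q_2<\cdots$ be the $E_2$-numbers, that is, the products of two distinct primes. A $k$-tuple of distinct linear forms
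\begin{equation}
L_i(n)=a_in+b_i\qquad(a_i,b_i\in\mathbb Z,\ a_i>0)
\end{equation}
is admissible if no prime divides $L_1(n)\cdots L_k(n)$ for every $n$. Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite[Theorem 1]{GGPY} showed that $\nu+1$ members of such a tuple are $E_2$-numbers for infinitely many $n$, provided that $k\ge e^{\nu-\gamma}(1+o(1))$. The multidimensional sieve of Maynard \cite{May} and Tao led to smaller values of $k$ in the work of Sono and Neshime (see \cite{So}) and of Liu, Park and Song \cite{LPS}; for small $\nu$ see \cite{GPS}. Recently Zhao \cite{Zh} obtained
\begin{equation}\label{eq:zhao}
\liminf_{m\to\infty}(q_{m+\nu}-q_m)\le\exp\big((\pi+o(1))\sqrt\nu\big).
\end{equation}

We are concerned here with how soon after a given $N$ such a block must occur. By Theorem 4 and Corollary 3 of \cite{GGPY}, a block of bounded diameter can be found in
\begin{equation}\label{eq:interval}
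[N,\,N+N^{\theta}]
\end{equation}
for all large $N$ if $\theta>7/12$. Maynard \cite{May2} proved the same for primes, and Alweiss and Luo \cite{AL} reached $\theta=0.525$ for primes. Doubling a block of primes gives a block of $E_2$-numbers, so this exponent applies to our problem too.

The number $0.525$ is the exponent of Baker, Harman and Pintz \cite{BHP} for the existence of one prime in \eqref{eq:interval}; a preprint of Li \cite{Li} gives $0.52$. Matom\"aki and Ter\"av\"ainen \cite{MT} remarked that they knew of no result below $0.525$ even for a single $E_2$-number. We obtain blocks of any length with the exponent
\[
20/39=0.5128\ldots.
\]

\begin{theorem}\label{th:1}
Let $20/39<\theta<1$. There is a constant $C=C(\theta)$ such that the following statements hold for every $\nu\ge1$.

{\rm(i)} For every sufficiently large $N$ there is an $m$ with
\begin{equation}
N<q_m<\dots<q_{m+\nu}\le N+N^{\theta},\qquad q_{m+\nu}-q_m\le e^{C\nu}.
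\end{equation}

{\rm(ii)} There are positive integers $k\le e^{C\nu}$ and $W$ with this property. If $h_1,\dots,h_k$ are any distinct multiples of $W$ and $N$ is sufficiently large, then for some $n$ in \eqref{eq:interval} at least $\nu+1$ of the numbers $n+h_i$ are $E_2$-numbers.
\end{theorem}

If we allow a set of exceptional $N$ of density zero, then any positive $\theta$ will do, for every admissible tuple and with a bound of the quality \eqref{eq:zhao}.

\begin{theorem}\label{th:2}
There is an absolute constant $C$ with the following property. Let $0<\theta<1$, $\nu\ge1$ and $\tau=\pi\sqrt{\nu/\theta}$, and let $L_1,\dots,L_k$ be admissible with
\begin{equation}
k\ge Ce^{\tau}/\tau.
\end{equation}
Then for all integers $N$ outside a set of density zero, \eqref{eq:interval} contains an $n$ for which at least $\nu+1$ of the $L_i(n)$ are $E_2$-numbers.
\end{theorem}

\begin{corollary}\label{cor:1}
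Let $0<\theta<1$. For almost all $N$, the interval $[N,N+2N^\theta]$ contains $\nu+1$ consecutive $E_2$-numbers whose diameter is $O(\exp(\pi\sqrt{\nu/\theta}))$. The implied constant is absolute.
\end{corollary}

In both theorems, all prime factors of the $E_2$-numbers produced exceed a fixed positive power of $N$.

The earlier proofs require a Bombieri--Vinogradov theorem in \eqref{eq:interval} for the primes, the $E_2$-numbers, or a minorant of the primes. We require only a lower bound for the number of $E_2$-numbers of a suitable shape, with no information about their residue classes. Such a bound follows from a statement about primes in \emph{almost all} intervals.

\begin{HypoP}
There is a $c>0$ such that, for all but $o(X)$ integers $n\le X$, the interval $[n,n+n^\lambda]$ contains at least $cn^\lambda/\log n$ primes.
\end{HypoP}

\begin{theorem}\label{th:3}
Let $0<\lambda<1$ and assume $P(\lambda)$. Then the conclusions of Theorem~\ref{th:1} hold for $1/(2-\lambda)<\theta<1$, with $C=C(\theta,\lambda,c)$.
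\end{theorem}

Jia \cite{Jia} proved $P(1/20+\varepsilon)$ for every sufficiently small $\varepsilon>0$, and this is the source of the exponent $20/39$. Selberg \cite{Sel} showed that the Riemann Hypothesis implies $P(\lambda)$ for all $0<\lambda<1$.

\begin{corollary}\label{cor:2}
On the Riemann Hypothesis for $\zeta(s)$ alone, Theorem~\ref{th:1} holds for $1/2<\theta<1$.
\end{corollary}

The natural goal is to prove Corollary~\ref{cor:2} without hypothesis, and we have not achieved this. The restriction on the tuples in Theorem~\ref{th:1}(ii) arises because $P(\lambda)$ says nothing about congruences. We also do not lower the constant $\pi$ in \eqref{eq:zhao}, or the bound $\liminf(q_{m+1}-q_m)\le6$ of \cite{GGPY}.

The method is as follows. We expand the sieve weight in multiplicative characters, as in Motohashi's treatment of convolutions \cite{Mot}. The large sieve of Bombieri and Davenport \cite{BD} loses no logarithm for primes in short intervals. It shows that only the characters to one fixed modulus can matter, and we deal with these by choosing a favourable residue class.

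Several other ideas are borrowed. The use of a second factor to pass from almost all intervals to all intervals appears in \cite{MR} and, for products of three primes, in \cite{MT}. The weights are those of Maynard and Tao, and we evaluate them by the Fourier method of \cite{Pol}. The sine profile in Lemma~\ref{L:F} is the extremal function found by Zhao \cite{Zh}. Lemma~\ref{L:dense} is a form of an argument of Motohashi \cite{Mot2}.

\section{Notation and Preliminary Lemmas}

The letters $p,p',\ell$ denote primes, and an $E_2$-number is always written $pp'$ with $p<p'$. A star on a sum restricts it to primitive characters. The variable $x$ tends to infinity. The positive numbers $\eta,\rho,K,w$, the linear forms and the smooth function $F$ are fixed, and implied constants may depend on them unless we say otherwise. We put
\[
R=x^\rho,\qquad \lr d=\frac{\log d}{\log R},\qquad
W=\prod_{\ell\le w}\ell,\qquad D=\prod_{w<\ell\le R}\ell .
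\]

A \emph{box} is a pair $(\cA,\cB)$ of sets of primes, contained in intervals of lengths $U$ and $V$ respectively, such that
\begin{equation}\label{eq:box}
U,V\ge x^\eta,\qquad UV\ge R^4x^{2\eta},
\end{equation}
and such that $x^\eta<p<p'$ and $p'>R$ for all $p\in\cA$, $p'\in\cB$. Empty boxes are ignored. We will work with sets $\cE$ of the following kind, where $M\ge1$ may depend on $x$.

\begin{HypoB}
The elements of $\cE$ are $O(x)$, and $\cE$ is the disjoint union of the product sets $\cA\cB$ of a family of boxes with $\sum UV\le KM\log x$.
\end{HypoB}

\begin{lemma}\label{L:LS}
In every box $|\cA|\le 12U/(\eta\log x)$. Suppose that $\cE$ satisfies Hypothesis $B$ and that $|\alpha_p|\le1$, and put $B(\chi)=\sum_{pp'\in\cE}\alpha_p\chi(pp')$. Then
\begin{equation}\label{eq:LS1}
\sum_{q\le x^{\eta/4}}\ \sumstar_{\chi\bmod q}|B(\chi)|\le \frac{144K}{\eta^2}\,\frac{M}{\log x},
\end{equation}
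and for every $Q\ge1$,
\begin{equation}\label{eq:LS2}
\sum_{q\le Q}\ \sumstar_{\chi\bmod q}|B(\chi)|\ll M(\log x)\Big(1+\frac{Q}{x^{\eta/2}}+\frac{Q^2}{R^2x^{\eta}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $(u_n)$ is supported on $H$ consecutive integers, the large sieve gives
\begin{equation}\label{eq:sieve}
\sum_{q\le Q}\ \sumstar_{\chi\bmod q}\Big|\sum_nu_n\chi(n)\Big|^2\le(H+Q^2)\sum_n|u_n|^2.
\end{equation}
If moreover $u_n=0$ whenever $n$ has a prime factor at most $Q$, then \eqref{eq:sieve} remains true with the weight $\log(Q/q)$ inserted on the left (\cite{BD}; see \cite[Th\'eor\`eme 8]{Bo}). Taking $Q=x^{\eta/2}$ in this second form, we get
\[
\sum_{q\le x^{\eta/4}}\ \sumstar_{\chi\bmod q}\Big|\sum_{p\in\cA}\alpha_p\chi(p)\Big|^2\le\frac{12U}{\eta\log x}|\cA|.
\]
The term $q=1$ with $\alpha_p=1$ gives the bound for $|\cA|$, so the right side is at most $(12U/(\eta\log x))^2$. The same holds for $\cB$. Cauchy's inequality and summation over the boxes now give \eqref{eq:LS1}.

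By \eqref{eq:sieve} and Cauchy's inequality, one box contributes
\[
\ll UV(1+QU^{-1/2})(1+QV^{-1/2})
\]
to the left side of \eqref{eq:LS2}. We apply \eqref{eq:box} and sum over the boxes.
\end{proof}

Our next lemma evaluates the multiplicative Fourier coefficients of a sieve weight. Let $G_1,\dots,G_r$ be pairwise non-proportional linear forms with integer coefficients, whose leading coefficients have no prime factor above $w$. Let $\mathcal F$ be a family of smooth real functions on $\mathbb R^r$, with a common compact support and with derivatives of each order uniformly bounded. We assume that they vanish at all $\mathbf t\in[0,\infty)^r$ with $\sum t_i\ge1$. For $f\in\mathcal F$ put
\begin{equation}\label{eq:Lambda}
\Lambda_f(v)=\sum_{\substack{d_i\mid G_i(v)\\ (d_i,W)=1}}\mu(d_1)\cdots\mu(d_r)f(\lr{d_1},\dots,\lr{d_r}).
\end{equation}
This function has period $D$. We consider two cases.

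(a) Averages are taken over all residue classes, and $\chi=1$, $q=1$.

(b) We have $G_i(0)\ne0$ for all $i$, averages are taken over reduced residue classes, and $\chi$ is a primitive character of conductor $q\mid D$.

In either case, for $f,\tilde f\in\mathcal F$, let $c(\chi)$ be the average of $\bar\chi\Lambda_f\Lambda_{\tilde f}$ modulo $D$. We write $\mathbb E_\ell$ for the average modulo $\ell$, and $\chi_\ell$ for the component of $\chi$ at $\ell$, with $\chi_\ell=1$ if $\ell\nmid q$.

\begin{lemma}\label{L:Euler}
We have $c(\chi)=0$ if $q>R^2$, and for every $\varepsilon>0$,
\begin{equation}\label{eq:cbound}
c(\chi)\ll_\varepsilon q^{\varepsilon-1}(\log R)^{-r}.
\end{equation}
For fixed $\chi$, writing $\partial=\partial_1\cdots\partial_r$, we have
\begin{equation}\label{eq:casymp}
c(\chi)=(\log R)^{-r}\Big(\fG(\chi)\int_{[0,\infty)^r}\partial f\,\partial\tilde f+o(1)\Big).
\end{equation}
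Here $\fG(\chi)=\prod_\ell(1-1/\ell)^{-r}\delta_\ell$, where $\delta_\ell=1$ for $\ell\le w$ and
\[
\delta_\ell=\mathbb E_\ell\,\bar\chi_\ell(v)\mathbf 1_{\ell\nmid G_1(v)\cdots G_r(v)}\qquad(\ell>w).
\]
These estimates are uniform for $f,\tilde f\in\mathcal F$.
\end{lemma}

\begin{proof}
Each term in the expansion of $\L_f\L_{\tilde f}$\,---\,where $\L_f$ stands for $\Lambda_f$\,---\,has a period that divides $D$ and is at most $R^2$. This gives the first assertion.

By Fourier inversion,
\begin{equation}\label{eq:fourier}
f(\mathbf t)=\int_{\mathbb R^r}\phi(\xi)\exp\Big(-\sum_it_i(1+\ii\xi_i)\Big)\,d\xi ,
\end{equation}
where $\phi$ decays faster than any power, uniformly in $f$. Define $\tilde\phi$ in the same way from $\tilde f$. Put $z_i=(1+\ii\xi_i)/\log R$ and $z_i'=(1+\ii\xi_i')/\log R$. The Chinese Remainder Theorem gives
\[
c(\chi)=\iint\phi(\xi)\tilde\phi(\xi')\prod_\ell E_\ell\,d\xi\,d\xi',
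\]
where $E_\ell=1$ for $\ell\le w$ and
\[
E_\ell=\mathbb E_\ell\,\bar\chi_\ell(v)\prod_{i:\ \ell\mid G_i(v)}(1-\ell^{-z_i})(1-\ell^{-z_i'})\qquad(\ell>w).
\]
All sums and products converge absolutely, because $\Re z_i=\Re z_i'=1/\log R$. We compare $\prod E_\ell$ with the Euler product
\[
Z=\prod_{i=1}^r\frac{\zeta(1+z_i+z_i')}{\zeta(1+z_i)\zeta(1+z_i')}=\prod_\ell Z_\ell .
\]
We always have $E_\ell/Z_\ell\ll1$. Outside a fixed finite set of primes, the roots of the $G_i$ modulo $\ell$ are distinct, and in case (b) they are nonzero. Hence $E_\ell/Z_\ell=1+O(\ell^{-2})$ for $\ell\nmid q$. If $\ell\mid q$ then $E_\ell\ll1/\ell$, since $\bar\chi_\ell$ has mean zero and the product in $E_\ell$ is empty for all but at most $r$ classes. Therefore
\[
\prod_\ell E_\ell\ll_\varepsilon q^{\varepsilon-1}|Z|.
\]

Now $\zeta(1+z_i+z_i')\ll\log R$. Also $1/\zeta(1+z_i)$ is $O(|z_i|)$ when $|z_i|\le1/2$, and it is $O(\log R)$ otherwise. In both ranges it is $O((1+|\xi_i|)^2/\log R)$. Thus
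\[
Z\ll(\log R)^{-r}\prod_i(1+|\xi_i|)^2(1+|\xi_i'|)^2,
\]
and \eqref{eq:cbound} follows.

For fixed $\chi,\xi,\xi'$ we have
\[
\prod_\ell\frac{E_\ell}{Z_\ell}\to\fG(\chi),\qquad
(\log R)^rZ\to\prod_i\frac{(1+\ii\xi_i)(1+\ii\xi_i')}{2+\ii\xi_i+\ii\xi_i'}.
\]
The integral of the last product against $\phi\tilde\phi$ equals $\int_{[0,\infty)^r}\partial f\,\partial\tilde f$, as we see by differentiating \eqref{eq:fourier}. Dominated convergence gives \eqref{eq:casymp}.
\end{proof}

From now on $F$ denotes a smooth, symmetric, nonnegative function, not identically zero, with compact support in the open simplex $\{t_i>0,\ t_1+\dots+t_k<1\}$. We put
\begin{equation}
I=\int F^2,\qquad J(y)=\int\Big(\int_0^yF\,dt_1\Big)^2dt_2\cdots dt_k .
\end{equation}
The function $J$ is continuous and nondecreasing, and it is constant for $y\ge1$. By Cauchy's inequality, $J(y)\le I$.

\begin{lemma}\label{L:F}
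There is an absolute constant $C_0$ such that for every $T\ge C_0$ there are $k$ and $F$ with $e^T/T\le k\le2e^T/T$ and
\begin{equation}\label{eq:F}
\frac kI\int_{e^{-T}}^1J(y)\frac{dy}y\ge\frac4{\pi^2}(T-C_0)^2 .
\end{equation}
In particular, $kJ(1)\ge TI/3$ if $T\ge11C_0$.
\end{lemma}

\begin{proof}
The implied constants in this proof are absolute, and $T$ is large. Let
\[
g(t)=\frac1t\sin\Big(\frac\pi{2T}\log\frac1t\Big)\qquad(e^{-T}\le t\le1),
\]
with $g=0$ elsewhere, and let $\Gamma=\int g^2$. The substitution $t=e^{-u}$ gives
\[
\tfrac45e^T\le\Gamma\le e^T,\qquad \int tg^2\,dt=\frac T2,\qquad \int t^2g^2\,dt\le\frac{\pi^2}{2T^2},
\]
and
\[
\int_0^{e^{-u}}g=\frac{2T}\pi\cos\frac{\pi u}{2T}\qquad(0\le u\le T).
\]
Take $k=\lfloor2\Gamma(1-1/T)/T\rfloor$. For the moment let $F$ be the restriction of $\prod g(t_i)$ to the simplex, so that $I\le\Gamma^k$.

A sum of $k-1$ independent variables with density $g^2/\Gamma$ has mean at most $1-1/T$ and variance at most $\pi^2/T^3$. By Chebyshev's inequality, it exceeds $1-1/(2T)$ with probability at most $4\pi^2/T$. Consequently, for $0\le u\le T$,
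\[
J(e^{-u})\ge\Gamma^{k-1}\Big(1-\frac{4\pi^2}T\Big)\frac{4T^2}{\pi^2}\cos^2\frac{\pi\max(u,\log2T)}{2T}.
\]
The squared cosine has integral $T/2+O(1)$ over $[0,T]$. So the left side of \eqref{eq:F} is at least $4T^2/\pi^2-O(T)$.

Both $I^{1/2}$ and $J(y)^{1/2}$ are $1$-Lipschitz functions of $F\in L^2$. We may therefore replace $F$ by a smooth function of the required kind, and \eqref{eq:F} follows. The last assertion holds because the integral in \eqref{eq:F} is at most $TJ(1)$.
\end{proof}

\section{Initial Considerations}

Let $L_1,\dots,L_k$ be admissible, let $w\ge\max(2k,a_1,\dots,a_k)$, and fix $n_0$ with $(L_i(n_0),W)=1$ for all $i$. Let $\omega_\ell$ be the number of roots of $L_1\cdots L_k$ modulo $\ell$, and put
\[
\fS=\prod_{\ell\le w}\Big(1-\frac1\ell\Big)^{-k}\prod_{\ell>w}\Big(1-\frac{\omega_\ell}\ell\Big)\Big(1-\frac1\ell\Big)^{-k}>0 .
\]
Our weight is $\Lambda(n)^2$, where $\Lambda$ is given by \eqref{eq:Lambda} with $r=k$, $G_i=L_i$ and
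\[
f(\mathbf t)=\int_{t_1}^\infty\!\!\cdots\int_{t_k}^\infty F(\mathbf s)\,d\mathbf s .
\]
Only nonnegative arguments occur, so a fixed smooth cutoff lets us regard $f$ as compactly supported.

Let $\cN$ be a finite union of disjoint intervals, each of length at least $R^2x^\eta$, with total length $M$. Let $\cE_1,\dots,\cE_k$ satisfy Hypothesis $B$ with this $M$, and suppose that
\begin{equation}\label{eq:inside}
L_j(n)\in\cE_j\implies n\in\cN .
\end{equation}
We consider
\begin{equation}
\cS=\sum_{\substack{n\in\cN\\ n\equiv n_0\ (W)}}\Big(\sum_{j=1}^k\mathbf 1_{\cE_j}(L_j(n))-\nu\Big)\Lambda(n)^2=\sum_{j=1}^k\cS_{1,j}-\nu\cS_0 .
\end{equation}
If $\cS>0$, then at least $\nu+1$ of the $L_j(n)$ are $E_2$-numbers for some $n\in\cN$.

\begin{theorem}\label{th:4}
We have
\[
\cS_0=\frac{\fS M}{W(\log R)^k}\,(I+o(1)).
\]
\end{theorem}

\begin{theorem}\label{th:5}
Put
\begin{equation}\label{eq:Xi}
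\Xi_j=\frac{\varphi(W)\log x}{M}\sum_{\substack{pp'\in\cE_j\\ pp'\equiv L_j(n_0)\ (a_jW)}}J(\lr p).
\end{equation}
Then
\[
\cS_{1,j}=\frac{\fS M\rho}{W(\log R)^k}\,(\Xi_j+\Theta_j),\qquad
|\Theta_j|\le\frac{288Kk}{\eta^2w}\,I+o(1).
\]
\end{theorem}

The terms $o(1)$ are uniform in $\cN$ and the $\cE_j$. The two theorems show that $\cS>0$ for all large $x$ in any sequence along which
\begin{equation}\label{eq:criterion}
\liminf\ \frac\rho I\sum_{j=1}^k\Xi_j>\nu+\frac{288K\rho k^2}{\eta^2w}.
\end{equation}

\section{Proof of Theorem \ref{th:4}}

The expansion of $\Lambda(n)^2$ has $O(R^2(\log R)^{2k})$ terms, with bounded coefficients. Each term either vanishes or restricts $n$ to one residue class modulo a divisor of $D$. Hence an interval of $\cN$ of length $Y$ contributes
\[
\frac YW\,c(1)+O\big(R^2(\log R)^{2k}\big)
\]
to $\cS_0$, where $c(1)$ is as in case (a) of Lemma~\ref{L:Euler}. Here $\fG(1)=\fS$ and $\partial f=(-1)^kF$. Since $Y\ge R^2x^\eta$, the theorem follows. \qed

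\section{Proof of Theorem \ref{th:5}}

By symmetry we may take $j=1$. Put $v=L_1(n)$ and
\[
G_i(v)=a_iv+a_1b_i-a_ib_1=a_1L_i(n)\qquad(2\le i\le k).
\]
Distinct members of an admissible tuple are non-proportional, so these $k-1$ forms fall under case (b) of Lemma~\ref{L:Euler}. For $u\ge0$, let $\Lambda_u(v)$ be the sum \eqref{eq:Lambda} formed with these $G_i$ and with
\[
f_u(t_2,\dots,t_k)=\int_{t_2}^\infty\!\!\cdots\int_{t_k}^\infty F(u,s_2,\dots,s_k)\,ds_2\cdots ds_k .
\]
It vanishes for $u\ge1$. Let $c_{u,u'}(\chi)$ be the coefficient $c(\chi)$ belonging to the pair $f_u,f_{u'}$.

Suppose that $v=pp'\in\cE_1$. Since $p'>R$, only $d_1=1$ and $d_1=p$ contribute to $\Lambda(n)$. Therefore
\begin{equation}\label{eq:fibre}
\Lambda(n)=\int_0^{\lr p}\Lambda_u(v)\,du .
\end{equation}
We claim that
\begin{equation}\label{eq:expand}
\Lambda_u(v)\Lambda_{u'}(v)=\sum_{q\mid D}\ \sumstar_{\chi\bmod q}c_{u,u'}(\chi)\chi(v)+O(x^{-\eta/2}).
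\end{equation}
If $p\nmid D$, this is Fourier inversion on $(\mathbb Z/D\mathbb Z)^*$ and there is no error. If $p\mid D$, the sum on the right is the average of $\Lambda_u\Lambda_{u'}$ over the $p-1$ reduced classes $v'\bmod D$ with $v'\equiv v\pmod{D/p}$. For large $x$ we have $p\nmid\prod G_i(v)$, because $G_i(0)\neq0$. For all but at most $k-1$ of the classes $v'$ we also have $p\nmid\prod G_i(v')$, and then the values at $v'$ and $v$ agree. In every case each $d_i$ that occurs divides $pG_i(v)$, so all the values are $O(x^{\eta/2})$ by the divisor bound. Since $p>x^\eta$, this proves \eqref{eq:expand}.

By \eqref{eq:inside}, the sum $\cS_{1,1}$ runs over all $v\in\cE_1$ with $v\equiv L_1(n_0)\pmod{a_1W}$. We detect this congruence with characters $\psi\bmod a_1W$. We have $|\cE_1|\ll M/\log x$ by \eqref{eq:LS1}, so \eqref{eq:fibre} and \eqref{eq:expand} give
\begin{equation}\label{eq:S1}
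\cS_{1,1}=\frac1{\varphi(a_1W)}\sum_\psi\bar\psi(L_1(n_0))\sum_{\substack{q\mid D\\ q\le R^2}}\ \sumstar_{\chi\bmod q}\Sigma(\psi,\chi)+O(Mx^{-\eta/2}),
\end{equation}
where
\[
\Sigma(\psi,\chi)=\int_0^1\!\!\int_0^1c_{u,u'}(\chi)\sum_{\substack{pp'\in\cE_1\\ \lr p>\max(u,u')}}\psi\chi(pp')\,du\,du' .
\]
On $\cE_1$ we may replace $\psi$ by the primitive character that induces it. The products $\psi\chi$ are then distinct primitive characters, of conductor at most $a_1Wq$. Fix a large number $Q_0$. We divide the conductors $q$ into three ranges.

First let $x^{\eta/5}<q\le R^2$. By \eqref{eq:cbound} and \eqref{eq:LS2}, a dyadic block $q\asymp Q$ contributes
\[
\ll Mx^{\eta/10}\Big(\frac1Q+\frac1{x^{\eta/2}}+\frac Q{R^2x^\eta}\Big)\ll Mx^{-\eta/10}.
\]
The total from this range is negligible.

Next let $Q_0<q\le x^{\eta/5}$. By \eqref{eq:cbound} and \eqref{eq:LS1}, the contribution is
\[
O\big(Q_0^{-1/2}M(\log R)^{-k}\big),
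\]
with a constant independent of $Q_0$.

Finally let $q\le Q_0$. By \eqref{eq:casymp}, uniformly for $y\ge0$,
\[
\int_0^y\!\!\int_0^yc_{u,u'}(\chi)\,du\,du'=(\log R)^{1-k}\big(\fG(\chi)J(y)+o(1)\big).
\]
Hence
\[
\Sigma(\psi,\chi)=\frac{\fG(\chi)}{(\log R)^{k-1}}\sum_{pp'\in\cE_1}J(\lr p)\psi\chi(pp')+o\big(M(\log R)^{-k}\big).
\]
For $\ell>w$, exactly $\omega_\ell-1$ nonzero classes modulo $\ell$ are roots of $G_2\cdots G_k$. Thus $\delta_\ell=(\ell-\omega_\ell)/(\ell-1)$ if $\ell\nmid q$, while $|\delta_\ell|\le(\omega_\ell-1)/(\ell-1)$ if $\ell\mid q$. Since $w\ge2k$, it follows that
\[
\fG(1)=\frac{\varphi(W)}W\fS,\qquad
\frac{|\fG(\chi)|}{\fG(1)}\le\prod_{\ell\mid q}\frac k{\ell-k}\le\frac{2k}w\quad(q>1).
\]
The terms of \eqref{eq:S1} with $q=1$ give the main term $\Xi_1$. For the others we apply \eqref{eq:LS1} with $\alpha_p=J(\lr p)/I$. Apart from $o(M(\log R)^{-k})$, they contribute at most
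\[
\frac1{\varphi(a_1W)}\cdot\frac{\fG(1)}{(\log R)^{k-1}}\cdot\frac{2k}w\cdot\frac{144KIM}{\eta^2\log x}
\le\frac{\fS M\rho}{W(\log R)^k}\cdot\frac{288Kk}{\eta^2w}\,I
\]
in absolute value. We let $x\to\infty$ and then $Q_0\to\infty$ to complete the proof. \qed

\section{Products of Two Primes in Short Intervals}

We now construct the sets to which Theorem~\ref{th:5} will be applied. Given $\Delta>0$, we write
\[
\cI_s=(e^{s\Delta},e^{(s+1)\Delta}]\qquad(s\in\mathbb Z).
\]

\begin{lemma}\label{L:all}
Assume $P(\lambda)$ and let $1/(2-\lambda)<\theta<1$. Put
\[
Y=x^\theta,\qquad \rho=\eta=\frac{(2-\lambda)\theta-1}{10},\qquad \kappa=\frac{c\eta}{30}.
\]
For all large $x$ there is a set $\cE\subset(x+Y/4,\,x+3Y/4]$ that satisfies Hypothesis $B$ with $M=Y$ and $K=1$, and has $|\cE|\ge\kappa Y/\log x$.
\end{lemma}

\begin{proof}
Let $\Delta=Y/(10x)$, and let $s_0$ be the least integer with $e^{s_0\Delta}\ge x+Y/4$. We use the indices $s$ with
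\[
x^{1-\theta+2\eta}\le e^{s\Delta}\le x^{1-\theta+3\eta}.
\]
There are $(\eta+o(1))\Delta^{-1}\log x$ of them. Let $\cA_s$ and $\cB_s$ be the sets of all primes in $\cI_s$ and $\cI_{s_0-s}$, and let $U_s,V_s$ be the lengths of these intervals. Put $\cE=\bigcup\cA_s\cB_s$. This set lies in $(x+Y/4,(x+Y/4)e^{3\Delta}]$, and hence in the stated interval.

We have $U_s\ge x^\eta$ and $\Delta^2x\le U_sV_s\le2\Delta^2x$. For $n\in\cI_{s_0-s}$,
\begin{equation}\label{eq:Vlong}
V_s/n^\lambda\gg x^{\theta-1+(1-\lambda)(\theta-3\eta)}\ge x^{7\eta}.
\end{equation}
Since $2\theta-1>10\eta$, we also have $U_sV_s\ge R^4x^{2\eta}$, and $R<p<x^{1/2}<p'$ for $p\in\cA_s$, $p'\in\cB_s$. Finally $\sum U_sV_s\le Y\log x$. This verifies Hypothesis $B$.

Call $s$ \emph{poor} if more than half of the integers in $\cI_{s_0-s}$ are exceptions in $P(\lambda)$. The exceptions up to $x$ have reciprocal sum $o(\log x)$, and each poor $s$ contributes $\gg\Delta$ to that sum. So there are $o(\Delta^{-1}\log x)$ poor indices.

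Suppose that $s$ is not poor, and let $n_1$ be the left endpoint of $\cI_{s_0-s}$. By \eqref{eq:Vlong}, at least $V_s/3$ non-exceptional integers $n$ satisfy $[n,n+n^\lambda]\subset\cI_{s_0-s}$. Each of these intervals contains at least $cn_1^\lambda/\log x$ primes, and a prime lies in at most $2n_1^\lambda$ of them. Hence
\[
|\cB_s|\ge\frac{cV_s}{6\log x}.
\]

By Mertens' theorem,
\[
\sum_s\frac{|\cA_s|}{U_s}\sim\frac1\Delta\log\frac{1-\theta+3\eta}{1-\theta+2\eta},
\]
and the logarithm exceeds $2\eta$ because $1-\theta+3\eta<1/2$. By the first assertion of Lemma~\ref{L:LS}, the poor indices contribute $o(1/\Delta)$ to this sum. Therefore, for large $x$,
\[
|\cE|\ge\frac{c\Delta^2x}{6\log x}\cdot\frac{2\eta}\Delta=\frac{\kappa Y}{\log x}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:dense}
Fix $0<\theta<1$, $A>1$ and a reduced class $a\bmod d$. Let $\Phi:\mathbb R\to[0,1]$ be smooth and supported in $[x,Ax]$, with $\Phi^{(r)}\ll_r(x^{-\theta}\log x)^r$ for all $r$. Then, uniformly for $x^\eta\le P\le x^{\theta/2}$,
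\begin{equation}\label{eq:dense}
\varphi(d)\sum_{P<p\le2P}\ \sum_{p':\ pp'\equiv a\ (d)}\Phi(pp')\log p\,\log p'=(\log2)\int\Phi+o(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi(v)=\int\phi(t)v^{\ii t}\,dt$. Then $\|\phi\|_2\ll1$ and
\[
\phi(t)\ll_r(x^{1-\theta}\log x/|t|)^r .
\]
The left side of \eqref{eq:dense} equals
\[
\sum_{\psi\bmod d}\bar\psi(a)\int\phi(t)A_\psi(t)B_\psi(t)\,dt,
\]
where
\[
A_\psi(t)=\sum_{P<p\le2P}\psi(p)p^{\ii t}\log p,\qquad
B_\psi(t)=\sum_{x/2P\le p'\le Ax/P}\psi(p')p'^{\,\ii t}\log p'.
\]
Since $x/P\ge x^{1-\theta/2}$, the range $|t|>x/P$ contributes $O(1)$.

For $|t|\le x/P$, the Vinogradov--Korobov zero-free region for the $L$-functions to the fixed modulus $d$ (see \cite[Chapter 9]{Mon}) gives the standard estimate
\[
A_\psi(t)=\mathbf 1_{\psi=\psi_0}\int_P^{2P}y^{\ii t}\,dy+O\Big(\frac P{\log x}\Big),
\]
where $\psi_0$ is the principal character. The mean value theorem for Dirichlet polynomials \cite[Chapter 7]{Mon} gives
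\[
\int_{|t|\le x/P}|B_\psi(t)|^2\,dt\ll(x/P)^2\log x .
\]
By Cauchy's inequality, the error in $A_\psi$ contributes $O(x(\log x)^{-1/2})$.

In the main term we restore the range $|t|>x/P$, at a cost of $O(1)$, and obtain
\[
\sum_{p'}\log p'\int_P^{2P}\Phi(yp')\,dy=\int\Phi(v)\sum_{v/2P\le p'\le v/P}\frac{\log p'}{p'}\,dv .
\]
The inner sum is $\log2+o(1)$ by the prime number theorem.
\end{proof}

\section{Proofs of Theorems 1--3 and Corollaries}

\begin{proof}[Proof of Theorem \ref{th:3}]
Put $x=N$, and take $Y,\eta,\rho,\kappa,\cE$ from Lemma~\ref{L:all}. Let $K_1=144/\eta^2$. Apply Lemma~\ref{L:F} with $T=C_1\nu$, where $C_1=C_1(\theta,\lambda,c)\ge11C_0$ is so large that
\begin{equation}\label{eq:Tchoice}
\rho\kappa T/6>\nu+1,\qquad k\ge2K_1 .
\end{equation}
Take $w=k^3$. For a reduced class $a\bmod W$ put
\[
\sigma(a)=\frac{\varphi(W)\log x}Y\,\#\{v\in\cE:\ v\equiv a\ (W)\}.
\]
The mean of $\sigma$ is at least $\kappa$. Expanding in characters and using \eqref{eq:LS1}, we find that $\sigma(a)\le K_1$. So the set $\mathcal G$ of reduced classes with $\sigma(a)\ge\kappa/2$ satisfies
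\[
|\mathcal G|\ge\frac{\kappa\varphi(W)}{2K_1}.
\]

Suppose that $h_1,\dots,h_k$ are distinct and that
\begin{equation}\label{eq:good}
n_0+h_i\in\mathcal G\qquad(1\le i\le k).
\end{equation}
Then the forms $L_i(n)=n+h_i$ are admissible. Take $\cN=(x,x+Y]$ and $\cE_j=\cE$, so that \eqref{eq:inside} holds for large $x$. We have $p>R$ for all $pp'\in\cE$, and hence $\Xi_j=J(1)\sigma(n_0+h_j)$. By Lemma~\ref{L:F} and \eqref{eq:Tchoice},
\[
\frac\rho I\sum_j\Xi_j\ge\frac{\rho\kappa T}6>\nu+1\ge\nu+\frac{2K_1\rho k^2}w .
\]
This is \eqref{eq:criterion}. So for some $n\in\cN$, at least $\nu+1$ of the $n+h_i$ lie in $\cE$.

It remains to arrange \eqref{eq:good}. For (ii), the $h_i$ are multiples of $W$, and any $n_0\in\mathcal G$ will do. For (i), let
\[
H=\Big\lceil\frac{2K_1kW}{\kappa\varphi(W)}\Big\rceil .
\]
Averaging over $n_0\bmod W$, we find an $n_0$ such that $n_0+h\in\mathcal G$ for at least $k$ integers $h\in[1,H]$. We take $k$ of these as the $h_i$. By Mertens' theorem, $H\ll k\log k\ll e^{T}$ with constants depending only on $\theta,\lambda,c$. Thus $k\le H\le e^{C\nu}$ for a suitable $C$.

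The choices of $n_0$ and, in (i), of the $h_i$ depend on $x$. They range over a fixed finite set, so the estimates of Theorems~\ref{th:4} and~\ref{th:5} hold uniformly for them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1} and Corollary \ref{cor:2}]
Jia's theorem \cite{Jia} is as follows. Let $B$ be a sufficiently large constant and $\varepsilon>0$ a sufficiently small one. Then for all but $O(X(\log X)^{-B})$ integers $n\in(X,2X]$, the interval $[n,n+n^{1/20+\varepsilon}]$ contains $\gg n^{1/20+\varepsilon}/\log n$ primes. This gives $P(1/20+\varepsilon)$. Since $1/(2-1/20)=20/39$, Theorem~\ref{th:1} follows from Theorem~\ref{th:3} on taking $\varepsilon$ small in terms of $\theta$.

Corollary~\ref{cor:2} follows in the same way from Selberg's theorem, with $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Apply Lemma~\ref{L:F} with $T=\tau+C_0+1$. If $C=2e^{C_0+1}$, we may discard forms until their number is the $k$ of that lemma. Since $\theta(\tau+1)^2/\pi^2>\nu$, we can fix $\rho<\theta/4$ so that
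\begin{equation}\label{eq:margin}
\frac{\rho k}I\int_{e^{-T}}^1J(y)\frac{dy}y>\nu .
\end{equation}
Put $\eta=\min(\rho e^{-T},(\theta-4\rho)/3)$.

Suppose that the exceptional $N$ do not have density zero. Then for some $\delta>0$ there are arbitrarily large $x$ with at least $\delta x$ exceptions in $[x,2x]$. Let $Y=x^\theta$. By a greedy choice of exceptions $N$, we find disjoint intervals $(N,N+Y]$ whose union $\cN\subset[x,3x]$ has length $M\ge\delta x/2$. No $n\in\cN$ makes $\nu+1$ of the forms $E_2$-numbers, so it suffices to verify \eqref{eq:criterion}.

Let $\Phi:\mathbb R\to[0,1]$ be a smooth function that vanishes within $Y/\log x$ of the complement of $\cN$, and equals $1$ at distance more than $2Y/\log x$ from that complement. We can choose it with $\Phi^{(r)}\ll_r(Y^{-1}\log x)^r$. Then $\int\Phi\sim M$.

Put $\Delta=Y/(x\log^2x)$. Let $P$ run over the numbers $2^bR^{e^{-T}}$, $b=0,1,\dots$, with $2P\le R$. Given $j$, $P$ and $s$, let $\cB$ be the set of primes in $\cI_s$. Let $\cA$ be the set of primes $p\in(P,2P]$ for which $a_j^{-1}p\,\cI_s$ meets the support of $\Phi$. Let $\cE_j$ be the union of the sets $\cA\cB$ over all $P$ and $s$.

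If $\cA$ is not empty, then $e^{s\Delta}\asymp x/P$. In that case $(\cA,\cB)$ is a box with
\[
U=P,\qquad V\asymp\frac{Y}{P\log^2x}.
\]
There are $O(\Delta^{-1}\log x)$ such boxes, so $\sum UV\ll x\log x$. Thus $\cE_j$ satisfies Hypothesis $B$, with a constant $K$ that does not depend on $w$. If $v\in\cE_j$, then $v/a_j$ is within $O(Y/\log^2x)$ of the support of $\Phi$, and this gives \eqref{eq:inside}.

Now fix $w$ so large that the right side of \eqref{eq:criterion} is less than the left side of \eqref{eq:margin}. By admissibility we can choose $n_0$. Every product $pp'$ with $P<p\le2P$ and $\Phi(pp'/a_j)>0$ belongs to $\cE_j$. We apply Lemma~\ref{L:dense} to the function $\Phi(v/a_j)$, with $d=a_jW$ and $a=L_j(n_0)$. Since $\varphi(a_jW)=a_j\varphi(W)$ and $M\gg x$, it gives
\[
\varphi(W)\sum_{P<p\le2P}\ \sum_{p':\ pp'\equiv L_j(n_0)\ (a_jW)}\Phi(pp'/a_j)\log p\,\log p'=(\log2+o(1))M .
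\]
In this sum $\Phi\le1$, $\log p'\le\log x$, $\log p\sim\log P$ and $J(\lr p)\ge J(\lr P)$. Hence
\[
\Xi_j\ge(1+o(1))\sum_PJ(\lr P)\frac{\log2}{\log P}=\int_{e^{-T}}^1J(y)\frac{dy}y+o(1).
\]
This proves \eqref{eq:criterion}, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Take $k=\lceil Ce^\tau/\tau\rceil$ and $L_i(n)=n+h_i$, where the $h_i$ are the first $k$ primes greater than $k$. These forms are admissible, and $h_k\ll k\log k\ll e^\tau$. Now apply Theorem~\ref{th:2}.
\end{proof}

\end{document}
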